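\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Li}{{\rm Li}}
\newcommand{\sg}{\tilde g}
\newcommand{\sq}{\tilde q}
\newcommand{\At}{\tilde A}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\msbar}{$\overline{\rm MS}$}
\newcommand{\drbar}{$\overline{\rm DR}$}

\begin{document}

\title{Two--loop QCD corrections to the decay $H^+\to t\bar b$\\
in the Minimal Supersymmetric Standard Model\\ with a heavy gluino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the ${\cal O}(\alpha_s^2)$ supersymmetric QCD corrections to the width of $H^+\to t\bar b$ for $m_{H^+}\ll m_{\sg}$, with exact dependence on the ratios of $m_{H^+}$ to the squark masses. So far the corrections of this order have been included only at zero momentum, through effective Yukawa couplings. Our result consists of trilogarithms and a single one--dimensional integral, and it holds below and above the squark thresholds. At leading order in $v^2/m_{\sq}^2$, it reduces the unknown two--loop terms from ${\cal O}(\alpha_s^2m_{H^+}^2/m_{\sq}^2)$ to ${\cal O}(\alpha_s^2m_{H^+}^2/m_{\sg}^2)$. The new correction can be a third of the momentum--dependent one--loop correction. Unlike the latter, it does not vanish for $m_{\sg}\to\infty$ at fixed running trilinear couplings.
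\end{abstract}

\section{Introduction}

A heavy charged Higgs boson of the Minimal Supersymmetric Standard Model (MSSM) is searched for mainly in the decay $H^+\to t\bar b$, whose width receives large strong corrections. The standard QCD corrections are known at ${\cal O}(\alpha_s)$ for arbitrary quark masses \cite{qcd}, at ${\cal O}(\alpha_s^2)$ for $m_b=0$ \cite{cs}, and at ${\cal O}(\alpha_s^4)$ for massless quarks \cite{bck}. The ${\cal O}(\alpha_s)$ corrections from gluino and squark exchange were obtained in refs.~\cite{bartl,js}. Their largest part can be absorbed into effective Yukawa couplings and resummed \cite{resum}, and these couplings are known at two loops \cite{ns,twoloop}. The most accurate prediction of the width that we know of, ref.~\cite{chang}, combines them with the one--loop remainder. However, the effective couplings are defined at zero momentum. The momentum--dependent remainder, which becomes sizable as $m_{H^+}$ approaches the squark threshold, was left out at two loops, and its factorization from the standard QCD corrections was assumed.

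In this paper we calculate this two--loop remainder for a gluino that is heavy compared with $H^+$. The ratios of $m_{H^+}$ to the squark masses, and of the squark masses to each other, are arbitrary. We show that the amplitude factorizes, compute the required matching coefficient, and obtain the width in eqs.~(\ref{width})--(\ref{R2}). As in the two--loop couplings of refs.~\cite{ns,chang}, we work at leading order in $v^2/m_{\sq}^2$, where $v$ is the electroweak scale.

We use an effective theory without the gluino. Such theories were constructed, with operators of dimension up to four, in refs.~\cite{mrs,acgy}. The two--loop squark correlator that we need also occurs in Higgs self--energies, where it was reduced to basis integrals in ref.~\cite{martin}. Its imaginary part is the gluon correction to $H^+\to\tilde t\bar{\tilde b}$ \cite{sqdecay}. We derive it here in an explicit form.

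\section{One--loop gluino contributions}

We write the coupling of $H^+$ to quarks as $\bar t(Y_1P_R+Y_2P_L)b$. At tree level $Y_k=y_k$, with $y_1=h_b\sin\beta$ and $y_2=h_t\cos\beta$. The couplings of $H^+$ to $\tilde t_L\tilde b_R^*$ and $\tilde t_R\tilde b_L^*$ are $y_1\At_1$ and $y_2\At_2$, where
\begin{equation}
\At_1=A_b+\mu\cot\beta\,,\qquad \At_2=A_t+\mu\tan\beta\,.
\end{equation}
All parameters are real. In loops with superpartners we neglect the quark masses and the off--diagonal entries of the squark mass matrices against the squark masses. The two chiralities can then be treated separately, and we suppress the index $k$.

Each chirality involves a colour triplet $\psi_1$ and an antitriplet $\psi_2$, both left--handed, with scalar partners $\phi_1$ and $\phi_2$. The squark pole masses are $(m_1,m_2)=(m_{\tilde t_L},m_{\tilde b_R})$ for $k=1$ and $(m_{\tilde b_L},m_{\tilde t_R})$ for $k=2$. Apart from kinetic and squark mass terms,
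\begin{align}
{\cal L}={}&\Big[yH(\psi_1\psi_2+\At\,\phi_1\phi_2)-\sqrt2\,g_sS^a\sg^a-\tfrac12M\sg^a\sg^a+{\rm h.c.}\Big]\nonumber\\
&-\tfrac12g_s^2\Big(\sum_f\phi_f^\dagger T^a\phi_f\Big)^2,\qquad S^a=\sum_f\phi_f^\dagger T^a\psi_f\,.
\label{lag}
\end{align}
Here $H$ is the charged Higgs field or its conjugate, and $f$ runs over all twelve squarks. The quantities $g_s$, $y$, $\At$ and $M\equiv m_{\sg}$ are \drbar\ parameters of the MSSM at the scale $Q$. We abbreviate
\begin{equation}
s=m_{H^+}^2\,,\qquad a=\frac{C_F\alpha_s}{4\pi}\,,\qquad L=\ln\frac{Q^2}{M^2}\,,
\end{equation}
with $C_F=4/3$ and $C_A=N_C=3$.

The zero--momentum effect of the superpartners is contained in the \msbar\ couplings $\bar y_k(Q)$ of the theory without them:
\begin{equation}
\bar y_1=\frac{g\,\overline m_b\tan\beta}{\sqrt2\,m_W}\,\frac{1-\Delta_b\cot^2\beta}{1+\Delta_b}\,,\qquad
\bar y_2=\frac{g\,\overline m_t\cot\beta}{\sqrt2\,m_W}\,\frac{1-\Delta_t\tan^2\beta}{1+\Delta_t}\,.
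\label{ybar}
\end{equation}
The ratios $\Delta_{b,t}$ of the two Higgs contributions to the quark masses are known at two loops for arbitrary gluino and squark masses \cite{ns,twoloop,chang}. We take them as input.

The momentum--dependent part of the one--loop vertex of ref.~\cite{bartl} is $a\,yR^{(1)}$, with
\begin{equation}
R^{(1)}=2M\At\,[C_0(s)-C_0(0)]\simeq-\frac{2\At}{M}\,\bar B\,,\qquad \bar B=B(s)-B(0)\,.
\label{R1}
\end{equation}
The last form of $R^{(1)}$ holds for large $M$. Here $C_0$ is the three--point function with internal masses $M,m_1,m_2$, and $B(s)$ is the \msbar--subtracted function $B_0(s,m_1^2,m_2^2)$, both normalized as in refs.~\cite{bartl,denner}.

We now integrate out the gluino and renormalize the resulting theory in the \msbar\ scheme. Tree--level gluino exchange gives $g_s^2S^aS^a/M$. The terms that we need are
\begin{equation}
{\cal L}_{\rm eff}=H(y'\psi_1\psi_2+G\,\phi_1\phi_2)+c_1O_1+c_8O_8+{\rm h.c.}
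\label{leff}
\end{equation}
Here $O_1=(\phi_1^\dagger\phi_2^\dagger)(\psi_1\psi_2)/N_C$ is a product of two colour singlets, and $O_8$ is the corresponding product of octets. Since $T_1\cdot T_2=-C_F$ on a singlet, $c_1=-2C_Fg_s^2/M$ at tree level.

No other operator contributes through order $1/M$. Without the gluino, the gauge and quartic interactions conserve the number of each quark and of each squark separately. Thus $H$ reaches $t\bar b$ either through $y'$, or through $G$ followed by one insertion of $O_1$ or $O_8$. Dimension--five operators made of $H$ and squarks need such an insertion in addition, and so start at $1/M^2$.

For the two--loop amplitude we need $c_1$ and $G$ at one loop. We match at zero external momenta and zero squark masses, where all loops of the effective theory are scaleless. In the Landau gauge, diagrams with a gluon attached to an external squark vanish. The remaining vertices and boxes, and the gluino self--energy, reduce to
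\begin{equation}
\int\!\frac{d^Dq}{i\pi^2}\,\frac1{q^2(q^2-M^2)}
=\int\!\frac{d^Dq}{i\pi^2}\,\frac{M^2}{q^4(q^2-M^2)}=\Delta+1\,,
\qquad\Delta=\frac1\epsilon+L\,,
\label{int}
\end{equation}
with $D=4-2\epsilon$ and the \msbar\ measure understood. A gluon attached to fermion lines supplies the factor
$\gamma^\mu\gamma^\nu(g_{\mu\nu}-q_\mu q_\nu/q^2)=3-2r\epsilon$,
where $r=1$ in dimensional regularization and $r=0$ in dimensional reduction. The gluino loops multiply the kinetic terms of a quark and of a squark by
\begin{align}
1-2aB_1(0,M^2,0)&=1+a\,(\Delta+\tfrac32)\,,\nonumber\\
1+2a\,\frac{d}{dp^2}\big[(p^2-M^2)B_0(p^2,M^2,0)\big]_{p^2=0}&=1+a\,(2\Delta+1)\,,
\end{align}
respectively. The relative corrections to the singlet amplitude $\phi_1\phi_2\to\psi_1\psi_2$, in units of $\alpha_s/4\pi$, are then:
\begin{center}
\begin{tabular}{ll}
\hline
two quark legs & $-C_F(\Delta+\frac32)$\\
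two squark legs & $-C_F(2\Delta+1)$\\
gluon loop on the gluino line & $-C_A(3\Delta+3-2r)$\\
gluon between the gluino and either quark & $+C_A(3\Delta+3-2r)$\\
box with a gluon between the quarks & $-C_F(3\Delta+3-2r)$\\
box with the quartic squark coupling & $-C_F(\Delta+1)$\\
\hline
sum & $-C_F(7\Delta+\frac{13}2-2r)$\\
\hline
\end{tabular}
\end{center}
The quark--squark loop on the gluino line and the quark--squark--gluino triangle at a vertex are proportional to an external momentum and drop out. In particular, $c_1$ does not depend on the masses of the other squarks.

The ratio $g_s^2/M$ is not renormalized at one loop. The pole $-7a/\epsilon$ must therefore be that of the effective theory, and it is: the quark bilinear accounts for 3, and the squark bilinear for 3 from gluons and 1 from the quartic coupling.

For $r=1$ we must convert to \drbar\ parameters \cite{mv}. The squared gluino coupling acquires the factor $1+(C_A-C_F)\alpha_s/4\pi$, the gluino mass the factor $1+C_A\alpha_s/4\pi$, and $y$ the factor $1+a$. The trilinear coupling is unchanged. We obtain
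\begin{align}
\frac{c_1}{16\pi^2}&=-\frac{2a}{M}\Big[1-a\Big(7L+\frac{11}2\Big)\Big]\,,\label{c1}\\
G&=y\At\,[1-a(2L+1)]-4a\,yM(L+1)\,,\label{G}\\
y'&=y\Big[1-a\Big(L+\frac12\Big)+2a(L+1)\frac{\At}{M}\Big]\,.\label{yp}
\end{align}
In eqs.~(\ref{G}) and (\ref{yp}) the last terms come from the gluino triangles, again through eq.~(\ref{int}). The other corrections come from the external legs and the change of scheme. The term proportional to $M$ in $G$ agrees with ref.~\cite{acgy}. The corrections of order $\alpha_sM^2$ to the squared squark masses are absorbed in the pole masses.

\section{Two--loop contributions}

The virtual ${\cal O}(\alpha_s^2)$ diagrams of the effective theory that contain squarks fall into three classes:
\begin{itemize}
\item[(i)] $G$ and $O_8$, with a gluon running from the squark loop to a quark;
\item[(ii)] $G$ and $O_1$, with a gluon or a quartic vertex inside the squark loop, or with a gluon on the quark lines;
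\item[(iii)] $y'$, with a squark loop in the gluon propagator.
\end{itemize}
The colour trace of the squark loop removes all other possibilities. We treat the three classes in turn.

We first show that class (i) vanishes for any $m_1$ and $m_2$. Let $p=k_t+k_{\bar b}$ be the Higgs momentum, and let $V^\mu(p,q)$ be the squark loop emitting a gluon of momentum $q$. Contraction with $q_\mu$ gives $B((p-q)^2)-B(p^2)$ for emission from either squark, with opposite colour charges. Hence $q\cdot V=0$, and
\begin{equation}
V^\mu=(q^2p^\mu-p\cdot q\,q^\mu)\,F(p^2,q^2,p\cdot q)\,.
\label{V}
\end{equation}
The two ways of absorbing the gluon have the same colour factor and combine into
\begin{equation}
N_\mu=\bar u(k_t)\left[\gamma_\mu\frac{\sla k_t-\sla q}{(k_t-q)^2}\,P
-P\,\frac{\sla k_{\bar b}-\sla q}{(k_{\bar b}-q)^2}\gamma_\mu\right]v(k_{\bar b})\,,
\end{equation}
where $P=P_{R,L}$. The massless Dirac equation gives $q\cdot N=0$ and
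\begin{equation}
p\cdot N=\bar uPv\left[\frac{2k_{\bar b}\cdot(k_t-q)}{(k_t-q)^2}-\frac{2k_t\cdot(k_{\bar b}-q)}{(k_{\bar b}-q)^2}\right].
\label{pN}
\end{equation}
The diagrams are thus proportional to $\int d^Dq\,F\,p\cdot N$. Reflect $q$ along the direction $k_t-k_{\bar b}$. This leaves $q^2$, $p\cdot q$ and the measure unchanged, and it exchanges the two terms in eq.~(\ref{pN}). The integral is therefore zero in $D$ dimensions. In particular, $O_8$ does not mix into $O_1$ at this order. For $m_t\ne0$ a remainder of order $m_t^2/m_{\sq}^2$ is left, which is beyond our accuracy.

Class (ii) is the product of the QCD--corrected quark current and the coupling $c_1G\,\Pi(s)/16\pi^2$. Here $\Pi$ is the \msbar\ correlator of $\phi_1\phi_2$,
\begin{equation}
\Pi(s)=B+a\,(B^2+\Pi_g)\,.
\label{Pi}
\end{equation}
The term $B^2$ comes from the quartic vertex, whose tadpoles are absorbed in the pole masses. We determine the gluon term $\Pi_g$ from its imaginary part. Let
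\begin{gather}
\omega=s-m_1^2-m_2^2\,,\quad d=m_1^2-m_2^2\,,\quad
\delta=\ln\frac{m_1}{m_2}\,,\quad \ell=\ln\frac{Q^2}{m_1m_2}\,,\nonumber\\
\omega=-m_1m_2\Big(\xi+\frac1\xi\Big)\,,\quad |\xi|\le1\,,\quad
\xi_{1,2}=\xi e^{\pm\delta}\,,\quad
\sigma=\frac{m_1m_2}{s}\Big(\xi-\frac1\xi\Big)\,.
\end{gather}
In these variables
\begin{equation}
B=\ell+2+\hat B\,,\qquad \hat B=\sigma\ln\xi-\frac{\delta\,d}{s}\,.
\end{equation}
Above threshold we have $\xi=-z+i0$ with $0<z<1$. There we put $x_{1,2}=ze^{\pm\delta}$ and $\kappa=s\sigma=(\omega^2-4m_1^2m_2^2)^{1/2}$.

The two--particle cut requires the one--loop vertex with on--shell squarks of momenta $p_{1,2}$. We use the Feynman gauge and a gluon mass $\lambda$. The numerator is $(2p_1+q)\cdot(2p_2-q)=2\omega+q^2-D_1-D_2$, where $D_{1,2}$ are the squark denominators. The external legs add $2a\ln(Q^2/\lambda^2)$. The renormalized vertex is therefore
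\begin{equation}
1+a\Big[-2\omega\,C_0^{\lambda}+2\ell+4-B+2\ln\frac{Q^2}{\lambda^2}\Big]\,,
\label{virt}
\end{equation}
where $C_0^\lambda$ has the internal masses $\lambda,m_1,m_2$.

The three--particle cut is given exactly by the square of the current $p_1^\mu/(p_1\cdot q)-p_2^\mu/(p_2\cdot q)$. Relative to the one--loop cut it equals
\begin{equation}
\frac{16\,a\,s}{\kappa}\,(\omega I_{12}-J_2)\,,\qquad J_2=m_1^2I_{11}+m_2^2I_{22}+I_1+I_2\,.
\label{real}
\end{equation}
The $I$'s are the bremsstrahlung integrals of ref.~\cite{denner}, also used in ref.~\cite{bartl}. Their values give
\begin{gather}
4sJ_2=2\kappa\ln\frac{\kappa^2}{\lambda\sqrt s\,m_1m_2}-4\kappa+s\ln z-d\Big(\ln\frac{1+x_1}{1+x_2}-\delta\Big)\,,\\
E\equiv4sI_{12}-\kappa\,{\rm Re}\,C_0^\lambda=4\Li_2(z^2)+4\ln z\ln(1-z^2)\nonumber\\
-\sum_{i=1,2}\big[2\Li_2(-x_i)+\ln x_i\ln(1+x_i)\big]\,.
\end{gather}
The function $E$ is the same as in the gluon correction to the quark decay \cite{qcd,chang}. We add twice the real part of the correction in eq.~(\ref{virt}) to eq.~(\ref{real}), and use $s=m_1m_2(1+x_1)(1+x_2)/z$. The gluon mass cancels, and
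\begin{align}
\frac1\pi{\rm Im}\,\Pi_g={}&\frac{4\omega}{s}E-(4+2\sigma^2)\ln z+\frac{4d}{s}\Big(\ln\frac{1+x_1}{1+x_2}-\delta\Big)\nonumber\\
&+\sigma\Big[6\ell+20+\frac{2\delta d}{s}+12\ln z-16\ln(1-z^2)+4\sum_{i}\ln(1+x_i)\Big]\,.
\label{rho}
\end{align}

The dispersion integral can be done in closed form. We introduce
\begin{align}
f_2(\xi)&=\Li_2(\xi)+\ln\xi\,\ln(1-\xi)\,,\nonumber\\
f_3(\xi)&=6\Li_3(\xi)-4\ln\xi\,\Li_2(\xi)-\ln^2\!\xi\,\ln(1-\xi)\,,
\end{align}
with the convention $\ln\xi^2\equiv2\ln\xi$, and the combinations
\begin{align}
K&=6\zeta(3)+f_3(\xi^2)-f_3(\xi_1)-f_3(\xi_2)\,,\nonumber\\
W&=4f_2(\xi_1)+4f_2(\xi_2)-8f_2(\xi^2)+6\ln^2\!\xi-2\delta^2\,,\\
U&=f_2(\xi_1)-f_2(\xi_2)-\delta\ln\xi\,.\nonumber
\end{align}
The combination $K$ is familiar from the two--loop master diagram \cite{broad}. The result is
\begin{gather}
\Pi_g=3B^2+8B+T(s)+{\rm const}\,,\label{Pig}\\
T(s)=-\frac{2\omega}{s}K+\sigma W+\frac{4d}{s}U-2\ln^2\!\xi+2\delta^2-4\hat B^2+4\,.\label{T}
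\end{gather}

To prove this, set $\ln\xi=\ln z+i\pi$. Then ${\rm Im}\,K=-2\pi E$, ${\rm Im}\,f_2(\xi_i)=\pi\ln(1+x_i)$ and ${\rm Im}\,f_2(\xi^2)=2\pi\ln(1-z^2)$, so that eq.~(\ref{Pig}) has the imaginary part (\ref{rho}).

There is no other cut. The functions $f_2$ and $f_3$ are analytic on the positive axis, and they obey
\begin{equation}
f_2(\xi)+f_2(1/\xi)=\frac{\pi^2}3+\frac12\ln^2\!\xi\,,\qquad
f_3(\xi)-f_3(1/\xi)=\frac{2\pi^2}{3}\ln\xi\,.
\end{equation}
Under $\xi\to1/\xi$, therefore, $K$, $U$ and $\hat B$ are even, while $\sigma$ and $W$ are odd. Hence $T$ is analytic across $|\xi|=1$, that is, between the pseudothreshold and the threshold.

There is no pole at $s=0$ either. For $m_1>m_2$ this point has $\xi_1=1$ and $\xi_2=\xi^2$, so that $K=0$, $W=4U$ and $s\sigma=-d$. The finite part follows from
\begin{equation}
\xi f_2'=-\frac{\xi\ln\xi}{1-\xi}\,,\qquad \xi f_3'=2f_2+\frac{\xi\ln^2\!\xi}{1-\xi}\,.
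\end{equation}
With $w=\delta\,(m_1^2+m_2^2)/d$, the first three terms of $T$ tend to $4w^2+8w$, and $\hat B\to-1-w$. Thus
\begin{equation}
T(0)=0\,.
\end{equation}
Both sides of eq.~(\ref{Pig}) grow only logarithmically at threshold and at infinity, so they can differ only by a constant. Finally, $T\to4-12\zeta(3)$ for $s\to-\infty$. Since the \msbar\ correlator becomes independent of the masses in this limit, the constant is a pure number. It drops out of $\Pi(s)-\Pi(0)$.

For class (iii) we use the dispersive method of ref.~\cite{kniehl}. With the vacuum polarization subtracted at $q^2=0$, each squark changes the gluon propagator $1/q^2$ by
\begin{equation}
\frac{\alpha_s}{24\pi}\int_{4m_{\sq}^2}^\infty\frac{d\lambda^2}{\lambda^2}
\Big(1-\frac{4m_{\sq}^2}{\lambda^2}\Big)^{3/2}\frac1{q^2-\lambda^2}\,.
\end{equation}
For a gluon of mass $\lambda$ and massless quarks, the $s$--dependent part of the scalar form factor is
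\begin{equation}
-2as\,C_0=-2a\Big[\frac{\pi^2}6-\Li_2\Big(1+\frac{s}{\lambda^2}\Big)\Big]\,,
\end{equation}
where $C_0$ now has the internal masses $\lambda,0,0$. It vanishes at $s=0$, and the $s$--independent part belongs to $\bar y$. Taking twice the real part, we find the relative change of the width
\begin{equation}
\delta_{\rm vp}=-\frac1{18}\Big(\frac{\alpha_s}{\pi}\Big)^2\sum_{\sq}\int_{4m_{\sq}^2}^\infty\!\frac{d\lambda^2}{\lambda^2}
\Big(1-\frac{4m_{\sq}^2}{\lambda^2}\Big)^{3/2}
\Big[\ln\frac s{\lambda^2}\ln\Big(1+\frac s{\lambda^2}\Big)+\Li_2\Big(\!-\frac s{\lambda^2}\Big)\Big].
\label{vp}
\end{equation}
The sum runs over the twelve squarks.

\section{Inclusion of the gluon emission}

The width includes additional gluons and quark pairs in the final state, but no superpartners. A real gluon can be radiated from the squark loop through $O_8$. At $q^2=0$, however, the condition $q\cdot V=0$ forces $V^\mu\propto q^\mu$, and this amplitude vanishes for a physical gluon. A virtual gluon from this loop that turns into a quark pair enters only at ${\cal O}(\alpha_s^3)$. Squark loops on a real gluon merely convert $\alpha_s$ into the six--flavour coupling.

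All radiation therefore comes from the quarks and is that of a local scalar current. It combines with the virtual gluon corrections into the infrared--finite standard QCD result. Hence the width factorizes through ${\cal O}(\alpha_s^2)$:
\begin{equation}
\Gamma(H^+\to t\bar b+X)=\gamma_+\big(|Y_1|^2+|Y_2|^2\big)+2\gamma_-\,{\rm Re}\,(Y_1Y_2^*)\,.
\label{width}
\end{equation}
The coefficients $\gamma_\pm$ are those of six--flavour QCD for \msbar\ couplings at the scale $Q$ \cite{qcd,cs,bck}. They keep their dependence on the quark masses. At lowest order
\begin{equation}
(\gamma_+,\gamma_-)=\frac{N_C\,[(s-m_t^2-m_b^2)^2-4m_t^2m_b^2]^{1/2}}{16\pi s^{3/2}}\;
\big(s-m_t^2-m_b^2,\;-2m_tm_b\big)\,.
\end{equation}

By the definition of $\bar y$, all terms that survive at $s=0$ are contained in eq.~(\ref{ybar}). What remains is $\delta_{\rm vp}$ and $c_1G\,[\Pi(s)-\Pi(0)]/16\pi^2$. Inserting eqs.~(\ref{c1}), (\ref{G}), (\ref{Pi}) and (\ref{Pig}), we arrive at
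\begin{gather}
Y_k=\bar y_k\Big(1+\frac12\delta_{\rm vp}\Big)+y_k\Big(aR_k^{(1)}+a^2R_k^{(2)}\Big)\,,\label{Y}\\
R_k^{(2)}=-\frac{2\At_k}{M}\Big\{T(s)+\bar B\Big[4B(s)+4B(0)-9L+\frac32\Big]\Big\}+8(L+1)\,\bar B\,.\label{R2}
\end{gather}
The functions $B$ and $T$ are evaluated with the squark masses of chirality $k$. The one--loop term (\ref{R1}) can be kept exact in $M$, and its ${\cal O}(v^2)$ part can be added from ref.~\cite{bartl}.

It remains to determine the order of the omitted terms. The substitution $\phi\to i\phi$, $\sg\to i\sg$ changes the signs of $M$ and $\At$ and leaves eq.~(\ref{lag}) otherwise invariant. The coefficients of $y$ and of $y\At/M$ therefore expand in $1/M^2$, up to logarithms. Their values at $s=0$ are included exactly through $\bar y$, so the omitted terms vanish at $s=0$. Up to logarithms, the omitted two--loop terms in $Y_k$ are thus of order
\begin{equation}
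\alpha_s^2\,|y_k|\Big(1+\frac{|\At_k|}{M}\Big)\Big[{\cal O}\Big(\frac{s}{M^2}\Big)+{\cal O}\Big(\frac{v^2}{m_{\sq}^2}\Big)\Big]\,.
\label{err}
\end{equation}
This estimate also holds if $\phi_1$ or $\phi_2$ is as heavy as the gluino. In that case the corresponding exact term and $R^{(2)}$ are each of order $s/M^2$. Without $R^{(2)}$ and $\delta_{\rm vp}$, the first term in brackets would be ${\cal O}(s/m_{\sq}^2)$, which is not small for $m_{H^+}\sim m_{\sq}$.

\section{Numerical Results and Discussion}

Before evaluating the result we give two checks. The first is scale independence. In the MSSM $a/M$ does not run at one loop, while
\begin{equation}
\frac{d(y\At)}{d\ln Q^2}=a\,(-2y\At+4yM)\,.
\end{equation}
Eq.~(\ref{R2}) gives $dR^{(2)}/d\ln Q^2=(2\At/M+8)\bar B$. It follows that $y\,(aR^{(1)}+a^2R^{(2)})$ runs with the anomalous dimension $-3a$. This is the running of $\bar y$, and it is cancelled by $\gamma_\pm$.

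The second check tests the finite parts. At $s=0$ the same formulae determine the two--loop logarithms of $\Delta_b$. We set $Q=M$ and $\Lambda=B(0)-1$, and divide the $\mu$--dependent part of the coupling by the coupling $y(1-a/2)$ of eq.~(\ref{yp}). This gives
\begin{equation}
\Delta_b=\frac{2a\,\mu\tan\beta}{M}\Big[\Lambda+a\,(4\Lambda^2+10\Lambda)+{\cal O}(a\Lambda^0)\Big]\,.
\end{equation}
Now let all squarks of the $n_f=6$ flavours be light compared with $M$. We pass to the gluino pole mass, and to the \msbar\ coupling with quarks and squarks active. This multiplies $a/M$ by $1+(\alpha_s/4\pi)(16C_A/3-2n_f)$. The ratio of the two--loop to the one--loop term becomes
\begin{equation}
\frac{\alpha_s}{\pi}\Big[\frac43C_A+C_F\Big(\Lambda+\frac52\Big)-\frac{n_f}2+{\cal O}(1/\Lambda)\Big]\,.
\end{equation}
This agrees with eq.~(29) of ref.~\cite{ns}, which was obtained from the two--loop diagrams of the full theory. The additional logarithms there convert the five--flavour coupling into ours. The agreement confirms the sum of the constants in eqs.~(\ref{c1}), (\ref{G}) and (\ref{Pig}) that enters $R^{(2)}$.

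We now take $m_1=m_2=m$. For $s\ll m^2$ one has $\bar B\simeq s/6m^2$ and $T\simeq3s/2m^2$, so that
\begin{align}
aR^{(1)}+a^2R^{(2)}&\simeq-\frac{a\,s}{3m^2}\Big\{\frac{\At}{M}\Big[1+a\Big(8\ell-9L+\frac{21}2\Big)\Big]-4a(L+1)\Big\}\,,\\
\delta_{\rm vp}&\simeq\Big(\frac{\alpha_s}{\pi}\Big)^2\sum_{\sq}\frac{s}{180\,m_{\sq}^2}\Big(\ln\frac{m_{\sq}^2}{s}+\frac{61}{15}\Big)\,.
\end{align}

At $m_{H^+}=\sqrt2\,m$ one has $\xi=i$ and $\omega=0$, and the functions take the values
\begin{equation}
\bar B=2-\frac\pi2=0.429\,,\qquad T=4+6\pi\ln2-8G_C-\frac{\pi^2}2=4.80\,,
\end{equation}
where $G_C$ is Catalan's constant. For $M=4m$ and $Q=m_{H^+}$, the leading terms in $1/M$ are
\begin{equation}
R^{(1)}=-0.858\,\frac{\At}{M}\,,\qquad R^{(2)}=-33.2\,\frac{\At}{M}-3.7\,.
\end{equation}
With $\alpha_s=0.08$, the two--loop term proportional to $\At$ is 33\% of the one--loop term. The corresponding changes of $|Y_k|^2$, relative to $y_k^2$, are $-1.5\%\times\At_k/M$ at one loop and $-0.5\%\times\At_k/M$ at two loops. They matter most for the top coupling, since $\At_2$ grows with $\mu\tan\beta$. The term $\delta_{\rm vp}$ is a few times $10^{-4}$ for degenerate squarks.

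The last term of eq.~(\ref{R2}) has no one--loop counterpart. At fixed \drbar\ value of $\At$ it grows like $\ln M$, whereas $R^{(1)}$ falls like $1/M$. The reason is that the gluino generates a coupling $G\sim\alpha_syM$, which compensates the factor $1/M$ in $c_1$. This term dominates the momentum dependence of the squark loop when $|\At|/M<4a|L+1|$. Decoupling is restored if the physical $H^+\tilde t\,\tilde b$ coupling is held fixed instead.

The result has three limitations. First, it does not cover $m_{H^+}$ of the order of $m_{\sg}$ or larger, and the expansion in $1/M$ converges slowly. At one loop, the ratio of the exact slope in $s$ to its leading term is
\begin{equation}
\frac{1+\frac32x+3x\ln x-3x^2+\frac12x^3}{(1-x)^4}\,,\qquad x=\frac{m^2}{M^2}\,,
\end{equation}
which is 0.73 for $M=4m$. We expect, but have not shown, a similar relative uncertainty in $R^{(2)}$. Second, the effects of squark mixing of order $v^2$ are included only at one loop, so the gain in accuracy requires $m_{H^+}\gg v$. Third, at the squark threshold $T\simeq-(16\pi^2m_1m_2/s)\ln|\sigma|$. This is the Coulomb singularity, and our fixed--order result should not be used where $|\sigma|$ is of order $C_F\alpha_s$ or smaller.

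\section{Conclusion}

We have calculated the momentum--dependent ${\cal O}(\alpha_s^2)$ supersymmetric QCD corrections to $H^+\to t\bar b$ for a heavy gluino, exactly in the ratios of the Higgs and squark masses. The colour--octet exchange and the radiation from the squark loop vanish, so the width factorizes into the standard QCD result and the couplings (\ref{Y}). Together with the known zero--momentum couplings, this gives the two--loop supersymmetric correction up to the terms (\ref{err}), both below and above the squark thresholds. The new contribution can be a sizable fraction of the one--loop remainder. The case of a gluino as light as the Higgs boson remains open.

\end{document}
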